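\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{definition*}{Definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\rmap}{\longrightarrow}
\newcommand{\lmap}{\longleftarrow}

\begin{document}
\title{On self-dual pairs and integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Frejlich and M\u{a}rcu\c{t} that a spray on a Dirac manifold determines a self-dual pair. We solve one linear differential equation along each trajectory of the spray, apply the product rule twice, and count dimensions. Nothing from Dirac geometry is used beyond the definitions.
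\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{realization} of a Dirac manifold $(M,L)$ by a closed two-form $\omega$ is a surjective submersion
\[
\bs:(\Sigma,\Gr(\omega))\rmap (M,L)
\]
which is forward Dirac. The symplectic realizations of Poisson geometry \cite{Weinstein,Karasev,CDW} are the case in which $\omega$ is nondegenerate. Frejlich and M\u{a}rcu\c{t} \cite{FM} showed that realizations always exist, and that they can be found in pairs of the following kind.

\begin{definition*}[\cite{FM}]
Let $\omega\in\Omega^2(\Sigma)$ be closed, and let $\bs$ and $\bt$ in
\[
(M_0,L_0)\stackrel{\bs}{\lmap}(\Sigma,\Gr(\omega))\stackrel{\bt}{\rmap}(M_1,-L_1)
\]
be surjective submersions which are forward Dirac. Put $V:=\ker\bs_*$, $W:=\ker\bt_*$ and $K:=\ker\omega$. The diagram is a {\bf dual pair} if
\[
\omega(V,W)=0,\qquad V\cap K\cap W=0,\qquad \dim\Sigma=\dim M_0+\dim M_1.
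\]
\end{definition*}

The purpose of this note is to give a simpler proof of their main result. We prove it in its explicit form, for an arbitrary spray; that form is stated in Section \ref{sec:main}.

\begin{maintheorem}[\cite{FM}]
For every Dirac manifold $(M,L)$ there is a dual pair with legs $(M,L)$ and $(M,-L)$.
\end{maintheorem}

The formula for $\omega$ was found in the Poisson case by Crainic and M\u{a}rcu\c{t} \cite{CM}, whose proof is a computation with contravariant connections. The shortest proof that we know for Dirac structures is the one in \cite{FM}; see \cite{Meinrenken,CFM} for expositions of the Poisson case, and \cite{CMS} for a derivation through local Lie groupoids. The proof in \cite{FM} rests on four ingredients:
\begin{enumerate}[(a)]
\item the pullback of $L$ to a Dirac structure on the total space of $L$;
\item the theorem that a section of a Dirac structure generates a flow of Courant automorphisms preserving that structure (cf.\ \cite{Gualtieri});
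\item the linearized flow of the spray, and a formula for $\omega$, along the zero section;
\item a description of dual pairs by gauge transformations, deduced from the theory of weak dual pairs.
\end{enumerate}

We replace all four by a single linear equation, (\ref{eq:ode}) below, for a path of covectors. Pairing it with a section of $L$ produces the Dorfman bracket. Pairing it with a variation of the trajectory produces the integrand of $\omega$. Along the zero section its right-hand side is constant, and this gives nondegeneracy. The axioms of a dual pair are then read off directly. No connections, presymplectic leaves or groupoids are involved.

The idea of making the integrand of $\omega$ a total derivative, by solving a linear equation with zero initial or final value, is due to \cite{CM}. The equation itself belongs to the path-space approach to integrability \cite{CF,BCWZ}. Our contribution is to write it in $TM\oplus T^*M$, in a form which makes sense for every Dirac structure and for which each of the two computations takes two lines.

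The note is organized as follows.
\vspace*{0.2cm}

\noindent\underline{Section \ref{sec:conventions}} recalls the definitions. The symbol \S\ points to its items.
\vspace*{0.2cm}

\noindent\underline{Section \ref{sec:main}} states the Main Theorem in full and proves it.
\vspace*{0.2cm}

\noindent\underline{Section \ref{sec:poisson}} deduces the existence of symplectic realizations.
\vspace*{0.2cm}

\noindent\underline{Section \ref{sec:further}} relates the argument to earlier ones, identifies the largest possible $\Sigma$, and treats twisted Dirac structures. The proof does not depend on it.

\section{Conventions and notation}\label{sec:conventions}

\begin{enumerate}[\S 1. ]
\item Let $n:=\dim M$. The bundle $\TT M:=TM\oplus T^*M$ has projections $\pr_T$ and $\pr_{T^*}$, and carries the pairing and the Dorfman bracket
\begin{align*}
\la X+\alpha,Y+\beta\ra&:=\alpha(Y)+\beta(X),\\
[X+\alpha,Y+\beta]&:=[X,Y]+\mathcal{L}_X\beta-\iota_Y\dd\alpha .
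\end{align*}
A \emph{Dirac structure} \cite{Courant} is a subbundle $L=L^{\perp}$ of $\TT M$ whose sections are closed under the bracket. It has rank $n$. We write $-L:=\{u-\xi\mid u+\xi\in L\}$ and $\Gr(\omega):=\{v+\iota_v\omega\}$.

\item A map $f:(\Sigma,\Gr(\omega))\to(M,L)$ is \emph{forward Dirac} if, for every $z\in\Sigma$, the space
\[
F_z:=\{f_*v+\xi\mid v\in T_z\Sigma,\ \xi\in T^*_{f(z)}M,\ \iota_v\omega=f^*\xi\}
\]
equals $L_{f(z)}$. It suffices to check that $L_{f(z)}\subset F_z$. Indeed, $F_z$ is isotropic because $\omega$ is skew, so this inclusion gives $F_z\subset L_{f(z)}^{\perp}=L_{f(z)}$.

\item In a chart, sections of $\TT M$ are functions with values in $\R^n\oplus(\R^n)^*$. We write $\partial_c$ for the directional derivative along $\pr_T(c)$, and $\la\partial\sigma,c\ra$ for the covector $u\mapsto\la\partial_u\sigma,c\ra$. The usual formulas $\mathcal{L}_X\beta=\partial_X\beta+\la\partial X,\beta\ra$ and $\iota_Y\dd\alpha=\partial_Y\alpha-\la\partial\alpha,Y\ra$ give, for sections $\sigma,e$ of $\TT M$ and any $c\in\TT M$,
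\begin{equation}\label{eq:bracket}
\la[\sigma,e],c\ra=\la\partial_c\sigma,e\ra-\la\partial_e\sigma,c\ra+\la\partial_\sigma e,c\ra .
\end{equation}

\item As in \cite{FM}, the canonical form of $T^*M$ is $\sum_i\dd x^i\wedge\dd p_i$, and $\omega_L\in\Omega^2(L)$ is its pullback by $\pr_{T^*}:L\to T^*M$. We identify $M$ with the zero section of $L$.
\end{enumerate}

\section{On the construction of self-dual pairs}\label{sec:main}

Let $L$ be a Dirac structure on $M$, with bundle projection $\bs:L\to M$.

\begin{definition}[\cite{FM}]
A vector field $\mathcal{V}$ on $L$ is a {\bf spray} if
\begin{itemize}
\item[(Spr1)] $\bs_*\mathcal{V}_a=\pr_T(a)$ for every $a\in L$;
\item[(Spr2)] $m_r^*\mathcal{V}=r\mathcal{V}$ for every $r\neq0$, where $m_r(a):=ra$.
\end{itemize}
\end{definition}

Sprays exist: lift $\pr_T(a)$ horizontally to $a$, using any linear connection on $L$. Fix a spray $\mathcal{V}$, with flow $\varphi_\epsilon$. Condition (Spr2) forces $\mathcal{V}|_M=0$, and it integrates to
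\begin{equation}\label{eq:scaling}
\varphi_\epsilon(ra)=r\,\varphi_{r\epsilon}(a).
\end{equation}
Let $\mathcal{U}\subset L$ be an open neighborhood of $M$ on which $\varphi_\epsilon$ is defined for all $\epsilon\in[0,1]$. On $\mathcal{U}$, set
\[
\bt:=\bs\circ\varphi_1,\qquad \omega:=\int_0^1\varphi_\epsilon^*\omega_L\,\dd\epsilon .
\]
Then $\omega$ is closed, and $\bs,\bt$ are submersions which restrict to the identity on $M$. Define $V,W,K\subset T\mathcal{U}$ as in the Introduction.

\begin{maintheorem}
On some open set $\Sigma$ with $M\subset\Sigma\subset\mathcal{U}$, these data form a dual pair
\[
(M,L)\stackrel{\bs}{\lmap}(\Sigma,\Gr(\omega))\stackrel{\bt}{\rmap}(M,-L).
\]
\end{maintheorem}

We keep only those $z\in\mathcal{U}$ whose path $\bs\varphi_\epsilon(z)$, $\epsilon\in[0,1]$, lies in a single chart over which $L$ is trivial. They form an open neighborhood of $M$, which we again call $\mathcal{U}$.

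\begin{lemma}\label{lem:main}
Let $z\in\mathcal{U}$ and $v\in T_z\mathcal{U}$.
\begin{enumerate}[i)]
\item If $\eta_0$ is a covector with $\bs_*v+\eta_0\in L$, then there is a covector $\eta_1$ with $\bt_*v+\eta_1\in L$ and
\[
\iota_v\omega=\bs^*\eta_0-\bt^*\eta_1 .
\]
In the same way, one may prescribe $\eta_1$ and find $\eta_0$.
\item If $z\in M$, $v\in V_z=L_z$ and $\eta_0=0$, then $\bt_*v+\eta_1=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in a chart containing the path of $z$, with a frame $e_1,\dots,e_n$ of $L$. Write $\varphi_\epsilon(z)=(x,a)$, with base point $x=x(\epsilon,z)$ and value $a=a(\epsilon,z)\in L_x\subset\R^n\oplus(\R^n)^*$. A dot denotes the derivative in $\epsilon$, and a subscript $w\in T_z\mathcal{U}$ denotes the derivative in $z$ along $w$. Thus $x_w(0)=\bs_*w$ and $x_w(1)=\bt_*w$. By (Spr1),
\[
a=\dot x+p=\sum_i y^ie_i(x)
\]
for a covector $p(\epsilon,z)$ and functions $y^i(\epsilon,z)$.

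Freezing $z$, we get a time-dependent section $\sigma:=\sum_i y^i(\epsilon,z)e_i$ of $L$, with $\sigma(x)=a$. All sections and their derivatives below are evaluated at $x$. Since $a_w-\partial_{x_w}\sigma=\sum_i y^i_w\,e_i$ lies in $L$, which is isotropic,
\begin{equation}\label{eq:variation}
\la a_w,c\ra=\la\partial_{x_w}\sigma,c\ra\qquad\text{for all } c\in L_x .
\end{equation}

Let $\eta(\epsilon)$ be the path of covectors which solves $\dot\eta=p_v-\la\partial\sigma,x_v+\eta\ra$ and takes the prescribed value at $\epsilon=0$ or $\epsilon=1$. This is an inhomogeneous linear equation, so $\eta$ exists on all of $[0,1]$. As $a_v=\dot x_v+p_v$, the path $b:=x_v+\eta$ satisfies
\begin{equation}\label{eq:ode}
\dot b=a_v-\la\partial\sigma,b\ra .
\end{equation}

$i)$ First pair $b$ with $e_j$. Using (\ref{eq:ode}), then (\ref{eq:variation}), then (\ref{eq:bracket}),
\begin{align*}
\tfrac{\dd}{\dd\epsilon}\la b,e_j\ra
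&=\la a_v,e_j\ra-\la\partial_{e_j}\sigma,b\ra+\la\partial_\sigma e_j,b\ra\\
&=\la\partial_b\sigma,e_j\ra-\la\partial_{e_j}\sigma,b\ra+\la\partial_\sigma e_j,b\ra
=\la[\sigma,e_j],b\ra .
\end{align*}
Because $L$ is involutive, $[\sigma,e_j]$ is a combination of $e_1,\dots,e_n$ with smooth coefficients. Hence the functions $\la b,e_j\ra$ solve a homogeneous linear system. They vanish at one endpoint by hypothesis, so they vanish identically. That is, $b\in L^\perp=L$ for all $\epsilon$.

Next pair $b$ with $x_w$, for any $w\in T_z\mathcal{U}$. Using (\ref{eq:ode}), and then (\ref{eq:variation}) with $c=b$,
\begin{align*}
\tfrac{\dd}{\dd\epsilon}\la b,x_w\ra
&=\la p_v,x_w\ra-\la a_w,b\ra+\la\dot x_w,b\ra\\
&=\la p_v,x_w\ra-\la p_w,x_v\ra=-(\varphi_\epsilon^*\omega_L)(v,w).
\end{align*}
Since $\la b,x_w\ra=\eta(x_w)$, integration over $[0,1]$ proves $i)$, with $\eta_0=\eta(0)$ and $\eta_1=\eta(1)$.

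$ii)$ Here $\sigma=0$. By (\ref{eq:scaling}), $a(\epsilon,rv)=r\,a(r\epsilon,v)$ for small $r$, and differentiating at $r=0$ gives $a_v=v$. So (\ref{eq:ode}) reads $\dot b=v$. As $b(0)=0$, we get $b(1)=v$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Apply Lemma \ref{lem:main} to $v\in V_z$ with $\eta_0=0$, and to $w\in W_z$ with $\eta_1=0$. This gives two maps
\begin{align*}
\theta_V&:V_z\rmap L_{\bt(z)}, & v&\mapsto\bt_*v+\eta_1, & &\text{where }\ \iota_v\omega=-\bt^*\eta_1,\\
\theta_W&:W_z\rmap L_{\bs(z)}, & w&\mapsto\bs_*w+\eta_0, & &\text{where }\ \iota_w\omega=\bs^*\eta_0 .
\end{align*}
In particular, $\omega(V,W)=0$. Since $\bs^*$ and $\bt^*$ are injective, both maps are well defined and linear, and both have kernel $(V\cap K\cap W)_z$.

Let $\Sigma\subset\mathcal{U}$ be the set where this kernel is zero. It is open, being the locus where the bundle map $v\mapsto(\bs_*v,\iota_v\omega,\bt_*v)$ is injective. It contains $M$, since there $\theta_V$ is the identity by Lemma \ref{lem:main} $ii)$. Hence $\dim\Sigma=2n$, and $\bs,\bt:\Sigma\to M$ are surjective.

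For $z\in\Sigma$, the maps $\theta_V$ and $\theta_W$ are injections between $n$-dimensional spaces, so they are onto. By \S 2, surjectivity of $\theta_W$ shows that $\bs$ is forward Dirac to $L$, and surjectivity of $\theta_V$ shows that $\bt$ is forward Dirac to $-L$.
\end{proof}

\section{Application: Symplectic realizations}\label{sec:poisson}

For Poisson manifolds we recover the theorem of Crainic and M\u{a}rcu\c{t}.

\begin{corollary}[\cite{CM}]
If $L=\{\pi^\sharp\xi+\xi\}$ is the graph of a Poisson structure $\pi$, then $\omega$ is symplectic on $\Sigma$, and $\bs:(\Sigma,\omega^{-1})\to(M,\pi)$ is a Poisson map.
\end{corollary}

\begin{proof}
Let $v\in K$. As $\bs$ and $\bt$ are forward Dirac, $\bs_*v$ and $\bt_*v$ lie in $L\cap TM=0$. So $v\in V\cap K\cap W=0$, and $\omega$ is nondegenerate. The forward condition for $\bs$ says that $\iota_v\omega=\bs^*\xi$ implies $\bs_*v=\pi^\sharp\xi$, which means that $\bs$ is Poisson.
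\end{proof}

\section{Further remarks}\label{sec:further}

\subsection*{The origin of the equation}

For a Poisson structure, with the frame $e_i=\pi^\sharp\dd x^i+\dd x^i$, equation (\ref{eq:ode}) becomes $\dot\eta=p_v-(\partial\pi)(p,\eta)$. This is the equation of \cite[Section 2]{CM} for the flat connection of the chart. In that paper it is solved for both arguments of $\omega$, with arbitrary initial values, and the boundary term involves $\pi$. Here it is solved for one argument only, with $x_v+\eta$ starting in $L$, and no bivector is needed.

In general, (\ref{eq:ode}) is a form of the equation for variations of Lie algebroid paths from \cite{CF}, and Lemma \ref{lem:main} is a finite-dimensional counterpart of the path-space computations in \cite[Section 5]{BCWZ}. Frejlich and M\u{a}rcu\c{t} point out in \cite[Section 8]{FM} that those results could be used to prove their theorem, though they expected a less elementary argument. In their notation, Lemma \ref{lem:main} $i)$ is the identity $\bs^!(L)=\mathcal{R}_\omega(\bt^!(L))$, which they obtain from ingredients (a) and (b) of the Introduction.

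\subsection*{The largest domain}

Shrinking $\mathcal{U}$ before Lemma \ref{lem:main} was only a convenience. For any $z$ in the original $\mathcal{U}$, cut $[0,1]$ into finitely many intervals, on each of which the path of $z$ stays in a chart over which $L$ is trivial. Run the proof of $i)$ on these intervals in turn, passing the covector on from each to the next. The boundary terms at the cuts cancel, so $i)$ holds at $z$. Therefore, as with the proof in \cite{FM}, one may take for $\Sigma$ the whole set where $V\cap K\cap W=0$. By the definition of a dual pair, no larger set is possible.

\subsection*{The twisted case}

The extension described in \cite[Section 8]{FM} costs one extra term. Let $\phi\in\Omega^3(M)$ be closed, and let $L=L^\perp$ be involutive for the bracket
\[
[X+\alpha,Y+\beta]_\phi:=[X+\alpha,Y+\beta]+\iota_X\iota_Y\phi .
\]
Put
\[
\omega:=\int_0^1\varphi_\epsilon^*(\omega_L-\iota_{\mathcal{V}}\bs^*\phi)\,\dd\epsilon,
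\qquad\text{so that}\qquad \dd\omega=\bs^*\phi-\bt^*\phi ,
\]
and add the covector $\phi(\dot x,x_v,\cdot)$ to the right-hand side of (\ref{eq:ode}). The first computation in Lemma \ref{lem:main} gains the term $\phi(\dot x,x_v,\pr_Te_j)$, which turns $[\sigma,e_j]$ into $[\sigma,e_j]_\phi$. The second gains $\phi(\dot x,x_v,x_w)=(\varphi_\epsilon^*\iota_{\mathcal{V}}\bs^*\phi)(v,w)$, which matches the new integrand. Part $ii)$ is unaffected, because $\dot x=0$ there. The rest of the proof is unchanged, and yields a twisted dual pair in the sense of \cite{FM}.

\end{document}
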